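\documentclass{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{proposition}{Proposition}
\numberwithin{proposition}{section}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}

\newcommand{\la}{\lambda}
\newcommand{\bt}{\mathbf t}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathbb O}
\newcommand{\TT}{\mathbb T}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\title{Brion's theorem for string polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

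\begin{document}

\begin{abstract}
Makhlin showed that Brion's formula for a Gelfand-Tsetlin polytope specializes, summand by summand, to Weyl's character formula. We prove this for all string polytopes of all semisimple Lie algebras, as conjectured by Dupraz and Monin, and in fact for the polytope of any torus-equivariant toric degeneration of a flag variety. For a toric degeneration of an arbitrary projective variety we identify the specialized Brion formula with the fixed point formula. We also determine exactly which deformations of Weyl's formula arise from a weighted Brion theorem for string polytopes. They include the Hall-Littlewood polynomials of all types.
\end{abstract}

\maketitle

\section{Introduction}

We first fix notation and review earlier work, and then formulate the main result.

\subsection{Representations and string polytopes}
Let $\mathfrak g$ be a complex semisimple Lie algebra with weight lattice $\Lambda$, Weyl group $W$, simple roots $\alpha_i$ and set of positive roots $\Phi^+$. Put $N=|\Phi^+|$ and let $\rho$ be the half-sum of the positive roots. For a dominant $\la\in\Lambda$ the character of the irreducible representation $L_\la$ is given by Weyl's formula
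$$
\charac L_\la=\sum_{w\in W}\frac{e^{w\la}}{\Delta_w},\qquad \Delta_w=\prod_{\alpha\in\Phi^+}(1-e^{-w\alpha}).
$$

Choose a reduced word $(i_1,\dots,i_N)$ for the longest element of $W$. The lattice $\LL=\Lambda\times\ZZ^N$ carries two linear maps to $\Lambda$:
$$
\pr(\la,a_1,\dots,a_N)=\la,\qquad \wt(\la,a_1,\dots,a_N)=\la-\sum_j a_j\alpha_{i_j}.
$$
Littelmann~\cite{lit} and Berenstein and Zelevinsky~\cite{bz} associate with the word a rational polyhedral cone $\mathcal C\subset\LL_\RR$. Its slices $P_\la=\mathcal C\cap\pr^{-1}(\la)$ are the \emph{string polytopes}. The integer points of $P_\la$ parametrize the canonical basis of $L_\la$, and
$$
\charac L_\la=\sum_{a\in P_\la\cap\LL}e^{\wt(a)}.
$$
Up to a unimodular change of coordinates, the Gelfand-Tsetlin polytopes are the string polytopes of one particular word for $\mathfrak{sl}_n$.

The property of $\mathcal C$ that matters to us concerns the algebra $A=\bigoplus_\la L_\la^*$, the sum of the spaces of sections of all line bundles on the flag variety. We grade it by $\Lambda\times\Lambda$, giving degree $(\la,\mu)$ to the dual of the $\mu$-weight space of $L_\la$. The semigroup algebra $\CC[\mathcal C\cap\LL]$ is graded by the same group via $(\pr,\wt)$.

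\begin{theorem}[{\cite{cal}; see also \cite[\S1 and Proposition 2.2]{ab}}]\label{caldero}
There is a finitely generated $(\Lambda\times\Lambda)$-graded flat $\CC[s]$-algebra $\mathcal A$, with $s$ of degree zero, such that $\mathcal A[s^{-1}]\cong A[s^{\pm1}]$ and $\mathcal A/s\mathcal A\cong\CC[\mathcal C\cap\LL]$ as graded $\CC[s]$-algebras.
\end{theorem}

\subsection{Brion's theorem}
For a rational polyhedron $P\subset\RR^m$ let $\sigma(P)$ be the rational function represented by the series $\sum_{a\in P\cap\ZZ^m}\bt^a$. It is linear in the indicator function of $P$ and vanishes if $P$ contains a line (see~\cite{barv}). Write $C_v=C_v(P)$ for the tangent cone at a vertex $v$, with apex $v$.

\begin{theorem}[\cite{bri}, \cite{kp}]
For a rational polytope $P$ one has $\sigma(P)=\sum_v\sigma(C_v)$, where $v$ runs over the vertices of $P$.
\end{theorem}

Let $\varepsilon_1,\dots,\varepsilon_d$ be the primitive direction vectors of the edges of $C_v$. The \emph{numerator}
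$$
\tau_v=\sigma(C_v)\prod_{i=1}^d(1-\bt^{\varepsilon_i})
$$
is a Laurent polynomial. The vertex is \emph{simplicial} if the $\varepsilon_i$ are linearly independent.

Now suppose that a linear map $\wt\colon\ZZ^m\to\Lambda$ is given. It defines the specialization $F\colon\bt^a\mapsto e^{\wt(a)}$. Let $\OO$ be the localization of $\ZZ[\bt^{\pm1}]$ at the prime ideal $\ker F$ and let $\FF$ be the fraction field of $\ZZ[\Lambda]$. Then $F$ extends to a homomorphism $\OO\to\FF$.

The function $\sigma(C_v)$ need not lie in $\OO$, because $\wt$ may be constant on an edge. This does happen for string polytopes. Following Dupraz and Monin~\cite{dm}, call a face \emph{contracted} if $\wt$ is constant on it. The contracted edges generate an equivalence relation on the vertices, whose classes are the \emph{contracted classes}. It is shown in~\cite[Theorem 3.4]{dm} that for every contracted class $K$ the function
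$$
\sigma_K=\sum_{v\in K}\sigma(C_v)
$$
lies in $\OO$, so that
\begin{equation}\label{proj}
F(\sigma(P))=\sum_K F(\sigma_K).
\end{equation}
We call $F(\sigma_K)$ the \emph{contribution} of $K$.

Gelfand-Tsetlin polytopes have no contracted edges, and Makhlin~\cite{mak} computed the contributions of their vertices. For regular $\la$ the simplicial vertices give the $n!$ summands of Weyl's formula and all other vertices give zero. He also treated singular $\la$. Dupraz and Monin conjectured that~(\ref{proj}) reproduces Weyl's formula term by term for all string polytopes, and checked this by computer at several weights in types $B_3$ and $C_3$.

\subsection{The main result}
For a rational polytope $P\subset\RR^m$ let $\CC[P]$ be the semigroup algebra whose component of degree $k\ge0$ has basis $kP\cap\ZZ^m$. The map $\wt$ makes it $(\ZZ_{\ge0}\times\Lambda)$-graded. We say that a $(\ZZ_{\ge0}\times\Lambda)$-graded algebra $R$ \emph{degenerates to} $P$ if there is a finitely generated $(\ZZ_{\ge0}\times\Lambda)$-graded flat $\CC[s]$-algebra $\mathcal R$, whose component of $\ZZ_{\ge0}$-degree zero is $\CC[s]$ placed in degree $(0,0)$, with isomorphisms of graded $\CC[s]$-algebras
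$$
\mathcal R[s^{-1}]\cong R[s^{\pm1}],\qquad \mathcal R/s\mathcal R\cong\CC[P].
$$
By Theorem~\ref{caldero} the algebra $R_\la=\bigoplus_{k\ge0}L_{k\la}^*$ degenerates to the string polytope $P_\la$ of any reduced word. The FFLV polytopes of types $A$ and $C$ are further examples~\cite{ffl}.

\begin{theorem}\label{main}
Let $\la$ be any dominant integral weight and suppose that $R_\la$ degenerates to $P$. For instance, $P$ may be any string polytope $P_\la$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $\mu\in W\la$ the polytope $P$ has a unique point $v_\mu$ of weight $\mu$. It is a vertex, called an \emph{extremal} vertex. It forms a contracted class by itself, and
$$
F(\sigma(C_{v_\mu}))=\sum_{w\la=\mu}\frac{e^{w\la}}{\Delta_w}.
$$
\item Every other contracted class $K$ has $F(\sigma_K)=0$.
\item A vertex $v$ is non-extremal if and only if $F(\tau_v)=0$. In particular, every simplicial vertex is extremal.
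\end{enumerate}
\end{theorem}

Parts (a) and (b) prove the conjecture of~\cite{dm}. Part (c) is a vanishing statement for each vertex separately, valid also when $F(\sigma(C_v))$ is undefined. For the simple vertices of FFLV polytopes, extremality was proved in~\cite{fflv}. Unlike in~\cite{mak}, extremal vertices need not be simplicial for regular $\la$: the tangent cone of $P_\la$ at $v_\la$ is the string cone, which is not simplicial in general~\cite{cklp}.

The hypothesis cannot be weakened to the identities $F(\sigma(kP))=\charac L_{k\la}$ for all $k$. Indeed, take $\la=\rho$ and the cube $P=\{1\}\times[0,1]^{\Phi^+}$ with $\wt(k,a)=k\rho-\sum a_\alpha\alpha$. The identities hold because $\charac L_{k\rho}=e^{k\rho}\prod_{\alpha\in\Phi^+}(1+e^{-\alpha}+\dots+e^{-k\alpha})$. No edge is contracted and all $2^N$ vertices have nonzero contributions, although $2^N>|W|$ already for $\mathfrak{sl}_3$.

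We deduce Theorem~\ref{main} from Theorem~\ref{general}, which computes the contributions for an arbitrary algebra $R$ and also covers Demazure modules. The last section deals with weighted sums over string polytopes (Theorem~\ref{weighted}).

\section{Proof of the main theorem}

We regard~(\ref{proj}) and Weyl's formula as fixed point formulas for one torus acting on two fibers of one family. First we identify the contribution of a class with a local term on the special fiber. Then we show that local terms are conserved in the family, so that a fixed component which is not approached by fixed points of the general fiber contributes zero. Flag varieties enter only at the end.

Until then, $\Lambda$ is any lattice and $R$ is any algebra degenerating to $P$. Let $T$ be the torus with character lattice $\Lambda$. We view $\Lambda$-gradings as $T$-actions. The scheme $\mathcal X=\Proj\mathcal R$ is projective over $\Spec\CC[s]$. Over $s\ne0$ it equals $X\times\CC^*$ with $X=\Proj R$, and its fiber over $0$ is the toric variety $X_0=\Proj\CC[P]$.

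For a torus $H$ acting on a separated scheme $Y$ of finite type over $\CC$, let $G^H(Y)$ be the Grothendieck group of equivariant coherent sheaves. It is a module over the representation ring of $H$. We use Thomason's localization theorem.

\begin{theorem}[{\cite[Th\'eor\`eme 2.1]{tho}}]\label{thomason}
Let $H'\subset H$ be a subtorus and let $\mathfrak p$ be the kernel of the restriction map between their representation rings. Then the direct image $G^H(Y^{H'})_{\mathfrak p}\to G^H(Y)_{\mathfrak p}$ is an isomorphism.
\end{theorem}

Let $Y$ be a projective $T$-scheme and $Z$ a connected component of $Y^T$. By the case $H=H'=T$ there is a unique $\ZZ[\Lambda]$-linear map
$$
\loc_Z\colon G^T(Y)\to\FF,
$$
the \emph{local term}, which is the equivariant Euler characteristic $\chi$ on sheaves supported on $Z$ and is zero on sheaves supported on $Y^T\setminus Z$. If $Y$ is smooth, $p$ is an isolated fixed point with cotangent weights $\beta_i$, and $\mathcal L$ is a line bundle with fiber of weight $\mu$ at $p$, this is the Atiyah-Bott term
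\begin{equation}\label{ab}
\loc_p(\mathcal L)=\frac{e^\mu}{\prod_i(1-e^{\beta_i})}.
\end{equation}

The torus $T$ acts on $X_0$ through the homomorphism $T\to\TT=(\CC^*)^m$ dual to $\wt$. The $\TT$-orbits correspond to the faces of $P$. The orbit of a contracted face is fixed by $T$ pointwise, and the other orbits have no $T$-fixed points. Hence, as noted in~\cite{dm}, the connected components of $X_0^T$ correspond to the contracted classes: $Z_K$ is the union of the orbits of the contracted faces with vertices in $K$. The orbits of the faces containing a vertex $v$ make up the chart $U_v=\Spec\CC[(C_v-v)\cap\ZZ^m]$. Thus $U_v$ meets $Z_K$ only when $v\in K$.

For a connected component $Z$ of $X^T$, let $\overline Z\subset\mathcal X$ be the closure of $Z\times\CC^*$ with its reduced structure. Put $\lim Z=\overline Z\cap X_0$.

\begin{lemma}
The set $\lim Z$ is nonempty and lies in a single component $Z_K$.
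\end{lemma}

\begin{proof}
It is nonempty by properness, and it is fixed by $T$. The ring $H^0(\overline Z,\mathcal O)$ is finite over $\CC[s]$ and is contained in $\CC[s^{\pm1}]$, so it equals $\CC[s]$. By Zariski's connectedness theorem $\lim Z$ is connected.
\end{proof}

In this situation we write $Z\to K$.

\begin{theorem}\label{general}
Let $R$ be any algebra degenerating to $P$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every contracted class $K$ one has
$$
F(\sigma_K)=\sum_{Z\to K}\loc_Z(\mathcal O_X(1)).
$$
\item If the chart $U_v$ meets none of the sets $\lim Z$, then $F(\tau_v)=0$.
\end{enumerate}
\end{theorem}

The proof rests on two propositions. For a $\TT$-equivariant coherent sheaf $\mathcal M$ on $X_0$, let $h_v(\mathcal M)\in\QQ(\bt)$ be the Hilbert series of the $\ZZ^m$-graded module $\mathcal M(U_v)$. The sections of $\mathcal O_{X_0}(1)$ over $U_v$ have basis $C_v\cap\ZZ^m$, whether or not $v$ is an integer point. Hence $h_v(\mathcal O_{X_0}(1))=\sigma(C_v)$. The first proposition extends to all sheaves the interpretation of~(\ref{proj}) given in~\cite{dm} for lattice polytopes.

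\begin{proposition}\label{toric}
The function $\sum_{v\in K}h_v(\mathcal M)$ lies in $\OO$, and its image under $F$ is $\loc_{Z_K}(\mathcal M)$.
\end{proposition}

\begin{proof}
Both $\sum_{v\in K}h_v$ and $\loc_{Z_K}$ extend to $\OO$-linear maps on $G^\TT(X_0)_{\ker F}$, where $\OO$ acts on $\FF$ through $F$. Apply Theorem~\ref{thomason} to $\TT$ and the image of $T$. It shows that we may assume $\mathcal M$ to be supported on one component $Z_{K'}$. Then $h_v(\mathcal M)=0$ for $v\notin K'$. So both maps vanish on $\mathcal M$ if $K'\ne K$.

If $K'=K$, the sum may be extended over all vertices. Compute the $\TT$-equivariant Euler characteristic of $\mathcal M$ from the \v Cech complex of the cover $\{U_v\}$, whose graded pieces are finite-dimensional. On an intersection of two or more charts some monomial $\bt^u\ne1$ is invertible. The formal character of the corresponding term is then annihilated by $1-\bt^u$, so it represents the zero rational function. Therefore $\sum_v h_v(\mathcal M)$ equals the $\TT$-equivariant Euler characteristic. This is a Laurent polynomial, and $F$ takes it to $\chi(\mathcal M)=\loc_{Z_K}(\mathcal M)$.
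\end{proof}

Identify $X$ with the fiber $X_1$ over $s=1$. For $c=0,1$ we have the usual restriction maps (cf.~\cite[ch. 5]{cg})
$$
j_c^*\colon G^T(\mathcal X)\to G^T(X_c),\qquad j_c^*\mathcal N=[\coker(s-c)]-[\ker(s-c)],
$$
where $s-c$ acts on the sheaf $\mathcal N$. They are $\ZZ[\Lambda]$-linear. By flatness they take $\mathcal O_{\mathcal X}(1)$ to $\mathcal O_{X_c}(1)$.

\begin{proposition}\label{conserve}
For every $T$-equivariant coherent sheaf $\mathcal N$ on $\mathcal X$ and every contracted class $K$ one has
$$
\loc_{Z_K}(j_0^*\mathcal N)=\sum_{Z\to K}\loc_Z(j_1^*\mathcal N).
$$
\end{proposition}

\begin{proof}
The fixed locus $\mathcal X^T$ is the disjoint union of the closed sets $\mathcal Z_K=Z_K\cup\bigcup_{Z\to K}\overline Z$. Both sides are linear in $\mathcal N$, so by Theorem~\ref{thomason} we may assume that $\mathcal N$ is supported on one set $\mathcal Z_{K'}$. If $K'\ne K$, both sides vanish. If $K'=K$, they equal $\chi(j_0^*\mathcal N)$ and $\chi(j_1^*\mathcal N)$.

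The groups $H^i(\mathcal X,\mathcal N)$ are finitely generated $\Lambda$-graded $\CC[s]$-modules. On a finitely generated $\CC[s]$-module, $\dim\coker(s-c)-\dim\ker(s-c)$ is the rank. The long exact cohomology sequences therefore give
$$
\chi(j_c^*\mathcal N)=\sum_{i,\mu}(-1)^i\rk_{\CC[s]}H^i(\mathcal X,\mathcal N)_\mu\;e^\mu,
$$
which does not depend on $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Part (a) follows by applying Propositions~\ref{toric} and~\ref{conserve} to $\mathcal O_{X_0}(1)$ and $\mathcal O_{\mathcal X}(1)$.

For (b), let $\mathcal M$ be a $T$-equivariant coherent sheaf on $X_0$. The functions $\bt^{\varepsilon_1},\dots,\bt^{\varepsilon_d}$ on $U_v$ generate an ideal of finite codimension, so their Koszul homology with coefficients in $\mathcal M(U_v)$ is finite-dimensional. Hence
$$
\kappa(\mathcal M)=\sum_i(-1)^i\charac H_i(\bt^{\varepsilon_1},\dots,\bt^{\varepsilon_d};\mathcal M(U_v))
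$$
defines a $\ZZ[\Lambda]$-linear map $\kappa\colon G^T(X_0)\to\ZZ[\Lambda]$. For $\mathcal M=\mathcal O_{X_0}(1)$ the Koszul complex is $\ZZ^m$-graded with Euler characteristic $\tau_v$. Thus $\kappa(\mathcal O_{X_0}(1))=F(\tau_v)$, and it suffices to show that $\kappa\circ j_0^*=0$.

By Theorem~\ref{thomason} this may be checked on a sheaf $\mathcal N$ supported on $\mathcal X^T$. Let $\mathcal N'\subset\mathcal N$ be the subsheaf of sections killed by a power of $s$. It has a finite filtration whose quotients are killed by $s$, so $j_0^*\mathcal N'=0$. The sheaf $\mathcal N/\mathcal N'$ has no associated points in $X_0$, so it is supported on $\bigcup\overline Z$. Hence $j_0^*(\mathcal N/\mathcal N')$ is supported outside $U_v$ and is killed by $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The extremal vertices are found as in~\cite[\S1]{ab}. By flatness, $F(\sigma(kP))=\charac L_{k\la}$ for all $k\ge1$. Hence $\wt(P)$ is the convex hull of $W\la$. Each $\mu\in W\la$ is a vertex of this hull, so its preimage is a face of $P$. Every integer dilate of that face contains exactly one integer point. The face is therefore an integer vertex $v_\mu$, and no edge at $v_\mu$ is contracted.

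The variety $X\subset\mathbb P(L_\la)$ is the orbit of the highest weight line. Its $T$-fixed points are the lines $p_\mu$ of weights $\mu\in W\la$. Every element of $\mathcal R$ of degree $(k,\nu)$ with $\nu\ne k\mu$ vanishes on $\{p_\mu\}\times\CC^*$, hence on $\lim p_\mu$. As $v_\mu$ is the only vertex of weight $\mu$, the set $\lim p_\mu$ is the $\TT$-fixed point corresponding to $v_\mu$. Theorem~\ref{general} now gives (b), and gives $F(\tau_v)=0$ for every non-extremal $v$.

For $\mu=w\la$, Theorem~\ref{general} and~(\ref{ab}) give
\begin{equation}\label{extremal}
F(\sigma(C_{v_\mu}))=w\bigg(\frac{e^\la}{\prod_{\langle\la,\alpha^\vee\rangle>0}(1-e^{-\alpha})}\bigg).
\end{equation}
The fraction is invariant under the stabilizer $W_\la$. Weyl's formula for the trivial representation of the corresponding Levi subalgebra says that the sum of the $W_\la$-translates of $\prod(1-e^{-\alpha})^{-1}$, with the product over the positive roots orthogonal to $\la$, equals $1$. Multiplying the fraction by this sum yields (a). Formula~(\ref{extremal}) also shows that $F(\tau_{v_\mu})\ne0$, since no edge at $v_\mu$ is contracted.

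Finally, for a simplicial vertex $v$ the numerator $\tau_v$ is the sum of $\bt^a$ over the integer points of $v+\sum_i[0,1)\varepsilon_i$. Such points exist because the affine hull of $P$ contains an integer point. Hence $F(\tau_v)\ne0$ and $v$ is extremal.
\end{proof}

The same argument applies to the Demazure module $L_{\la,u}\subset L_\la$, where $u\in W$. Suppose that $\bigoplus_k L^*_{k\la,u}$ degenerates to $P$; by~\cite{cal} this holds for the string polytopes of $L_{\la,u}$. Now $X$ is a Schubert variety, and its fixed points are the $p_\mu$ with $\mu=w\la$, $w\le u$. As above, they tend to integer vertices $v_\mu$, each forming a class, and all other classes contribute zero. Expanding Demazure's formula gives $\charac L_{k\la,u}=\sum_\mu d_\mu e^{k\mu}$ with $d_\mu\in\FF$ independent of $k$. On the other hand, (\ref{proj}) for $kP$ gives $\sum_\mu e^{(k-1)\mu}F(\sigma(C_{v_\mu}))$. The sequences $k\mapsto e^{k\mu}$ are linearly independent over $\FF$, so $F(\sigma(C_{v_\mu}))=d_\mu e^\mu$.

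\section{The weighted case}

The Hall-Littlewood polynomial of a dominant weight $\la$ is, up to a scalar factor,
\begin{equation}\label{hl}
\sum_{w\in W}\frac{e^{w\la}}{\Delta_w}\prod_{\alpha\in\Phi^+}(1-qe^{-w\alpha}).
\end{equation}
In type $A$ it is a sum over Gelfand-Tsetlin patterns with explicit coefficients~\cite{mac}. B.~Feigin and Makhlin~\cite{fm} observed that the coefficient of a pattern depends only on the minimal face containing it. They showed that a weighted Brion theorem turns this sum into~(\ref{hl}) term by term. We now find all the formulas of this kind for an arbitrary cone $\mathcal C$ from Section~1.1. As we shall see, certain non-integer points have to be admitted.

Call a coset $\LL-b$ \emph{admissible} if $b\in\LL_\QQ$, $\pr(b)=0$ and $\wt(b)\in\Lambda$. A \emph{facial function} $\varphi$ assigns an integer to each pair consisting of a face of $\mathcal C$ and an admissible coset, and is nonzero on finitely many pairs. For $a\in\mathcal C$ let $\varphi(a)$ be its value on the minimal face containing $a$ and the coset $\LL+a$, or zero if this coset is not admissible.

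Facial functions have a basis $\mathbf 1_{f,b}$, indexed by faces $f$ and admissible cosets $\LL-b$. Here $\mathbf 1_{f,b}$ is $1$ on the pairs $(g,\LL-b)$ with $g\subset f$ and is $0$ on the others. Write $f_\la=f\cap P_\la$. For a contracted class $K$ of $P_\la$ and a possibly empty face $Q$ of $P_\la$, put
$$
\sigma_K(Q,b)=\sum_{v\in K\cap Q}\sigma(C_v(Q)+b).
$$
This lies in $\OO$ for any $b\in\LL_\QQ$, because $(K\cap Q)+b$ is a union of contracted classes of $Q+b$. Define the \emph{contribution} $c_K(\varphi)$ by linearity from
$$
c_K(\mathbf 1_{f,b})=e^{-\wt(b)}F(\sigma_K(f_\la,b)).
$$
It is the specialization of the sum of the $\varphi$-weighted transforms of the cones $C_v$, $v\in K$, as in~\cite{fm}. Formula~(\ref{proj}) for the polytopes $f_\la+b$ gives the weighted Brion theorem
$$
\sum_{a\in P_\la}\varphi(a)e^{\wt(a)}=\sum_K c_K(\varphi).
$$

For $\psi=\sum_j n_j\,e^{\nu_j}\otimes e^{\eta_j}\in\ZZ[\Lambda]\otimes\ZZ[\Lambda]$ put $\psi_w=\sum_j n_je^{\nu_j+w\eta_j}$. The families $(\psi_w)$ are the restrictions to the fixed points of the classes in the $T$-equivariant $K$-theory of the full flag variety.

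\begin{theorem}\label{weighted}
For any $\mathfrak g$, any reduced word and any $\psi$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $w\in W$ the Newton polytope of $\psi_w$ is contained in that of $\Delta_w$.
\item There is a facial function $\varphi$ such that for all dominant integral $\la$ and all contracted classes $K$ of $P_\la$
$$
c_K(\varphi)=
\begin{cases}
\sum_{w\la=\mu}e^{w\la}\psi_w/\Delta_w&\text{if }K=\{v_\mu\},\ \mu\in W\la,\\
0&\text{otherwise.}
\end{cases}
$$
\end{enumerate}
\end{theorem}

Condition (i) holds for the coefficient of each power of $q$ in $1\otimes\prod_{\alpha\in\Phi^+}(1-qe^{-\alpha})$. So a single finite table of polynomials in $q$ expresses~(\ref{hl}) as a sum over $P_\la$ for all $\la$, and the weighted Brion theorem returns~(\ref{hl}) term by term. Since $\Delta_w=\pm e^{\rho-w\rho}\Delta_1$, the same is true of $e^\rho\prod(1-qe^{-\alpha})\otimes e^{-\rho}$. For regular $\la$ this gives a formula of Tokuyama's type~\cite{tok} for $e^\rho\prod(1-qe^{-\alpha})\charac L_{\la-\rho}$. Our proof constructs $\varphi$ from $\mathcal C$ in finitely many steps. It does not give a closed expression for $\varphi$ like those known in type $A$.

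Before turning to the proof we show that integer points alone do not suffice.

\begin{proposition}
In type $B_2$, with $\alpha_2$ short and the word $(2,1,2,1)$, no $\ZZ[q]$-valued facial function supported on the coset $\LL$ satisfies \textup{(ii)} for $\psi=1\otimes\prod(1-qe^{-\alpha})$.
\end{proposition}

\begin{proof}
Let $\la$ be the highest weight of the five-dimensional representation. By the inequalities in~\cite{lit}, $P_\la$ is the tetrahedron
$$
a_3=2a_4,\qquad 0\le a_4\le a_2\le1,\qquad 0\le a_1\le 2a_2-2a_4.
$$
Its edges at $v_\la$ have directions $(0,1,0,0)$, $(2,1,0,0)$ and $(0,1,2,1)$. Put $x=e^{-\alpha_1}$ and $y=e^{-\alpha_1-\alpha_2}$. After division by $e^\la$, the specialized transforms of the faces of $C_{v_\la}$ are
$$
1,\qquad\frac1{1-x},\qquad\frac1{1-y^2/x},\qquad\frac{1+y}{(1-x)(1-y^2/x)}
$$
and their products with $1/(1-y^2)$. As $x\to0$, each of these tends to an even function of $y$. The required contribution, divided by $e^\la$, is
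$$
(1+q)\frac{(1-qx)(1-qy)(1-qy^2/x)}{(1-x)(1-y)(1-y^2/x)}.
$$
It tends to $q(1+q)(1-qy)/(1-y)$, which is not even.
\end{proof}

The proof of Theorem~\ref{weighted} uses three lemmas. Conditions on Newton polytopes such as (i) are familiar from $K$-theoretic stable envelopes~\cite{oko}. Our final step, the choice of a shift of maximal length, is modeled on the window arguments of~\cite{svdb}.

Fix a rational $W$-invariant inner product on $\Lambda_\QQ$. For $\gamma\in\Lambda_\QQ$ set $\deg_\gamma e^\mu=(\gamma,\mu)$ and $\deg_\gamma\bt^a=(\gamma,\wt(a))$. The degree of a Laurent polynomial is the largest degree of its monomials, with $\deg_\gamma0=-\infty$. The degree of a quotient is the difference of the degrees. Then (i) says that $\deg_\gamma(\psi_w/\Delta_w)\le0$ for all $w$ and $\gamma$.

Call an element of $\FF$ \emph{$\gamma$-homogeneous of degree $c$} if it is a fraction in which all monomials of the numerator have degree $c$ and all monomials of the denominator have degree $0$. These elements form an additive group.

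\begin{lemma}\label{degree}
Let $\mu$ be the weight of the vertices in $K$ and put $c=(\gamma,\mu+\wt(b))$. Then $\deg_\gamma F(\sigma_K(Q,b))\le c$. If $(\gamma,\wt(\cdot))$ is constant on $Q$, then $F(\sigma_K(Q,b))$ is $\gamma$-homogeneous of degree $c$.
\end{lemma}

\begin{proof}
Triangulate the tangent cones without adding edges. This writes $\sigma_K(Q,b)$ as an integer combination of fractions $\bt^a/\prod_i(1-\bt^{\varepsilon_i})$, where the $\varepsilon_i$ are primitive edge directions of $Q$ and $a\in v+b+\sum_i[0,1)\varepsilon_i$ for some $v\in K$. The denominator has degree $\sum_i\max(0,\deg_\gamma\bt^{\varepsilon_i})$, so each fraction has degree at most $c$.

The binomials $1-\bt^{\varepsilon_i}$ are irreducible. Hence in lowest terms $\sigma_K(Q,b)=p/r$, with $r$ a product of such binomials. As $p/r\in\OO$, none of them is killed by $F$. Therefore $\deg_\gamma F(r)=\deg_\gamma r$, while $\deg_\gamma F(p)\le\deg_\gamma p$. This proves the inequality. Under the last assumption all the $\bt^{\varepsilon_i}$ have degree $0$ and all the $\bt^a$ have degree $c$. Then the monomials of $r$ have degree $0$ and those of $p$ have degree $c$.
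\end{proof}

Let $\mathcal G$ be the Grothendieck group of finitely generated $\LL$-graded $\CC[\mathcal C\cap\LL]$-modules. For a face $f$ of $\mathcal C$ and $b\in\LL_\QQ$, let $M(f,b)$ be the module with monomial basis $(f+b)\cap\LL$ on which the monomials outside $f$ act by zero. It is finitely generated by Gordan's lemma. Call $f$ \emph{thin} if $\pr(f)$ does not span $\Lambda_\RR$.

\begin{lemma}\label{shift}
Modulo terms $e^\theta[M(f,b)]$ with $f$ thin, every element of $\ZZ[\Lambda]\otimes_\ZZ\mathcal G$ can be written as a finite sum $\sum_i m_ie^{\theta_i}[M(f_i,b_i)]$ with the following properties. The $m_i$ are integers, the $f_i$ are not thin, $\pr(b_i)=0$, and the vector
$$
\beta_i=\theta_i+\wt(b_i)
$$
is orthogonal to $\wt(\spn f_i\cap\ker\pr)$.
\end{lemma}

\begin{proof}
The $\LL$-graded prime ideals correspond to the faces of $\mathcal C$. So every module has a finite filtration with quotients $M(g,b)$, $b\in\LL$, where the prime of $g$ contains the annihilator of the module. In particular, the classes $[M(f,b)]$ generate $\mathcal G$.

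Let $b'-b$ be a rational vector in $\spn f$. Choose $u\in\LL$ in the relative interior of $f$ with $u\pm(b'-b)\in f$. Then $M(f,b+u)$ is a submodule of both $M(f,b)$ and $M(f,b')$, and both quotients are killed by $\bt^{2u}$. Hence $[M(f,b)]-[M(f,b')]$ is a combination of classes $[M(g,\cdot)]$ with $g\subsetneq f$.

If $f$ is not thin, we can move $b$ along $\spn f$ to achieve $\pr(b)=0$. We can then move it along $\spn f\cap\ker\pr$ to achieve the orthogonality. Induction on $\dim f$ finishes the proof.
\end{proof}

Fix a regular dominant $\delta\in\Lambda$ that does not lie in $\spn\pr(f)$ for any thin $f$. For a face $f$ that is not thin put
$$
f^\delta=\{a\in f\mid n\pr(a)+\delta\in\pr(f)\text{ for all large }n\}.
$$
This is $f$ with some faces removed, namely the preimages of those facets of $\pr(f)$ whose inequalities $\delta$ violates. Its indicator function is thus an integer combination of indicator functions of faces $g$. Let $\mathbf 1_{f^\delta,b}$ be the same combination of the $\mathbf 1_{g,b}$. The set $f^\delta\cap P_\la$ is either $f_\la$ or empty. As the indicator functions of the nonempty faces of $P_\la$ are linearly independent,
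\begin{equation}\label{halfopen}
c_K(\mathbf 1_{f^\delta,b})=e^{-\wt(b)}F(\sigma_K(f^\delta\cap P_\la,b)).
\end{equation}

Now fix a dominant $\la$ and put $\la'=n\la+\delta$. We take $n$ so large that $\la'\notin\pr(f)$ for all thin $f$, and that for each face $f$ the condition $\la'\in\pr(f)$ no longer changes as $n$ grows. In particular, $\la'\in\pr(f)$ implies $\la\in\pr(f)$. For $f$ not thin, $f^\delta\cap P_\la$ is nonempty exactly when $f_{\la'}$ is.

Let $v'$ be a vertex of $P_{\la'}$ and let $g$ be the minimal face of $\mathcal C$ containing it. Then $g_{\la'}=\{v'\}$ and $v'$ lies in the relative interior of $g$, so $\pr$ is injective on $\spn g$. Hence $g_\la$ is a single vertex of $P_\la$, which we denote by $\pi(v')$. The next lemma adapts the treatment of singular weights in~\cite[\S3]{mak}.

\begin{lemma}\label{refine}
The preimage under $\pi$ of a contracted class is a union of contracted classes, and $\pi(v_{w\la'})=v_{w\la}$. If $f_{\la'}\ne\varnothing$, then for every vertex $v$ of $f_\la$ and every $b\in\LL_\QQ$
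$$
\sigma(C_v(f_\la)+b)=\sum_{v'\in f,\ \pi(v')=v}\sigma(D_{f,v'}+b),\quad\text{where }D_{f,v'}=(f+\RR v')\cap\pr^{-1}(\la).
$$
\end{lemma}

\begin{proof}
Let $v'\in f$ and let $g$ be as above. The cone $f+\RR v'=f+\spn g$ is invariant under translation by $\pi(v')-v'$, and its slice over $\la'$ is $C_{v'}(f_{\la'})$. Therefore
$$
f_\la\subset D_{f,v'}=C_{v'}(f_{\la'})+\pi(v')-v'.
$$
So the normal cone of $f_{\la'}$ at $v'$ lies in the normal cone of $f_\la$ at $\pi(v')$. Consequently the normal cone at $v$ is subdivided by the normal cones at the $v'$ with $\pi(v')=v$. Its indicator function is the sum of theirs, modulo cones of smaller dimension. Polar duality preserves linear relations between indicator functions~\cite[Theorem 5.3]{barv}, and it takes cones of smaller dimension to cones containing lines. Dualizing, translating by $v+b$ and applying $\sigma$, we obtain the identity.

Now take $f=\mathcal C$. The normal cones at the ends of an edge of $P_{\la'}$ share a wall orthogonal to that edge. So $\pi$ takes the two ends either to one vertex or to the ends of a parallel edge. This proves the first claim. Finally, the functional $(w\rho,\wt(\cdot))$ is maximal on $P_{\la'}$ at $v_{w\la'}$. It is thus maximal on $P_\la$ at $\pi(v_{w\la'})$, which forces $\pi(v_{w\la'})=v_{w\la}$.
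\end{proof}

\begin{proof}[Proof of Theorem~\ref{weighted}]
Assume (ii) and take $\la$ regular and $K=\{v_{w\la}\}$. Lemma~\ref{degree} gives $\deg_\gamma c_K(\varphi)\le(\gamma,w\la)$ for all $\gamma$, and this is (i).

Assume (i). Apply Lemma~\ref{shift} to
$$
\xi=\sum_j n_je^{\nu_j+\eta_j}[M(\mathcal C,(-\eta_j,0))]
$$
and set
$$
\varphi=\sum_{i\colon\beta_i=0}m_i\mathbf 1_{f_i^\delta,b_i}.
$$
The cosets occurring here are admissible, since $\wt(b_i)=-\theta_i$. The function $\varphi$ does not depend on $\la$. Fix $\la$ and a contracted class $K$ of $P_\la$, of weight $\mu$, and choose $\la'$ as above.

Consider the family $\mathcal X=\Proj\bigoplus_k\mathcal A_{k\la'}$, where subscripts refer to the first $\Lambda$-grading. Its general fiber is the full flag variety, and $X_0$ is the toric variety of $P_{\la'}$. For a finitely generated graded $\mathcal A$-module $M$, the module $\bigoplus_kM_{\la+k\la'}$ is finitely generated over $\bigoplus_k\mathcal A_{k\la'}$, being an isotypic component for a diagonalizable group. It defines a coherent sheaf $\widetilde M$, and $M\mapsto\widetilde M$ is exact. For $\LL$-graded modules over $\mathcal A/s\mathcal A$ we get $\TT$-equivariant sheaves on $X_0$. Define a $\ZZ[\Lambda]$-linear map $\ell\colon\ZZ[\Lambda]\otimes\mathcal G\to\FF$ by
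$$
\ell([M])=\sum_{K'\subset\pi^{-1}(K)}\loc_{Z_{K'}}(\widetilde M),
$$
where $K'$ runs over contracted classes of $P_{\la'}$. We compute $\ell(\xi)$ in two ways.

First, the module $\bigoplus_k\mathcal A_{\la+\eta+k\la'}$ defines a sheaf on $\mathcal X$ that is flat over $\CC[s]$. Its restriction to $X_0$ is $\widetilde M(\mathcal C,(-\eta,0))$ twisted by the character $e^\eta$. By the Borel-Weil theorem, its restriction to $X_1$ is the line bundle whose fiber at $p_{w\la'}$ has weight $w(\la+\eta)$. We saw in Section~2 that $p_{w\la'}\to\{v_{w\la'}\}$. Proposition~\ref{conserve}, formula~(\ref{ab}) and Lemma~\ref{refine} now give
\begin{equation}\label{first}
\ell(\xi)=\sum_{w\colon v_{w\la}\in K}\frac{e^{w\la}\psi_w}{\Delta_w}.
\end{equation}
This is the value required in (ii). By (i), $\deg_\gamma\ell(\xi)\le(\gamma,\mu)$ for all $\gamma$.

Second, the sheaf $\widetilde M(f,b)$ vanishes on $U_{v'}$ unless $v'\in f$. In particular, it is zero when $f$ is thin. If $v'\in f$ and $\pr(b)=0$, its sections over $U_{v'}$ have basis $(D_{f,v'}+b)\cap\LL$. Proposition~\ref{toric} and Lemma~\ref{refine} therefore give
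$$
\ell(\xi)=\sum_\beta E_\beta,\qquad E_\beta=\sum_{i\colon\beta_i=\beta}m_ie^{\theta_i}F(\sigma_K(f_i^\delta\cap P_\la,b_i)).
$$
By Lemma~\ref{degree}, $\deg_\gamma E_\beta\le(\gamma,\mu+\beta)$ for all $\gamma$. The orthogonality in Lemma~\ref{shift} makes $(\beta_i,\wt(\cdot))$ constant on $(f_i)_\la$. So, by Lemma~\ref{degree} again, $E_\beta$ is $\beta$-homogeneous of degree $(\beta,\mu+\beta)$.

Suppose that $E_\beta\ne0$ for some $\beta\ne0$, and choose such a $\beta$ of maximal length. Every other $\beta'$ with $E_{\beta'}\ne0$ satisfies $(\beta,\beta')<(\beta,\beta)$. Hence
$$
\deg_\beta\ell(\xi)=(\beta,\mu)+(\beta,\beta)>(\beta,\mu),
$$
contradicting the bound obtained from~(\ref{first}). Thus $\ell(\xi)=E_0$. By~(\ref{halfopen}) we have $E_0=c_K(\varphi)$, and (ii) follows from~(\ref{first}).
\end{proof}

\end{document}
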